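\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\mathbb{D}}

\begin{document}

\title{Pseudo Algebras and Flat Pseudo Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiore compared pseudo algebras over the 2-theory of categories with pseudo double categories with folding, assuming that the underlying category $I$ is a groupoid and that units are strict. We remove both assumptions. For every small category $I$, pseudo $I$-categories with pseudonatural morphisms are biequivalent to those pseudo double categories with pseudo folding whose holonomy takes values in equivalences and vanishes on $\pi_2(BI)$. They are also biequivalent to bicategories under the fundamental groupoid of $I$. The main step is a strictification theorem. With strictly natural morphisms the comparison is always a localization, and it is a biequivalence if and only if the components of $I$ are simply connected in a uniform sense.
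\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To categorify an algebraic structure, one must decide which of its equations become isomorphisms. For the structure of a category, one decision leads to bicategories \cite{benabou} and another to pseudo double categories \cite{gp1}. A third comes from the 2-theories that Hu and Kriz devised for conformal field theory \cite{hukriz}, \cite{fiorememoir}. A pseudo algebra over the 2-theory of categories, or {\it pseudo $I$-category}, is a bicategory whose objects are those of a category $I$ and whose hom categories form a functor $X:I^2\to Cat$, covariant in both variables. The associativity and unit laws are weakened. The functoriality of $X$ stays strict, and so does the naturality of composition and identities.

Fiore compared these notions in \cite{fiore}. His Theorems 7.9--7.11 assume strict units. They state that, for a groupoid $I$, pseudo $I$-categories are 2-equivalent to certain pseudo double categories with folding and to certain strict 2-functors $I\to\cC$. His Theorem 7.14 announces biequivalences for weak units, again for a groupoid. Its proof is omitted, with a pointer to a construction in \cite{fiorecob}.

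The relation between double categories and functors $I\to\cC$ is by now well understood for every $I$. It goes back to Brown, Spencer and Mosa \cite{brownspencer}, \cite{brownmosa}. Weak versions were developed by Verity \cite{verity}, Grandis and Par\'e \cite{gp2}, and Shulman \cite{framed}, \cite{shulman}. For $(\infty,2)$-categorical versions see Loubaton and Ruit \cite{loubatonruit} and the references there. These results do not involve pseudo $I$-categories, for which we know of no description beyond that of \cite{fiore}.

In this article we describe pseudo $I$-categories for every small category $I$, with no condition on the units. A morphism $j$ of $I$ determines a 1-cell $X_{1,j}(1)$, its holonomy, and this 1-cell is easily seen to be an equivalence. One might therefore expect that every homomorphism $I\to\cC$ with values in equivalences occurs, so that the answer is governed by the fundamental 2-groupoid of the classifying space $BI$. This is not so. Strict naturality forces the holonomy to be {\it flat}: it vanishes on $\pi_2(BI)$, and hence factors through the ordinary fundamental groupoid $\Pi$ of $I$. There is no other restriction. Our main result, Theorem \ref{main}, gives biequivalences
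$$\cX^{ps}_I\ \simeq\ \cY_I^{flat}\ \simeq\ \cZ_I^{flat}\ \simeq\ \cZ_\Pi\ \simeq\ \cY_\Pi .$$
Here $\cX_I^{ps}$ consists of pseudo $I$-categories and pseudonatural morphisms, $\cY_I$ of pseudo double categories with pseudo folding and vertical category $I$, and $\cZ_I$ of homomorphisms $I\to\cC$ that are the identity on objects.

We begin in Section \ref{sec:units} with strict units, where the groupoid hypothesis is easy to remove. Section \ref{sec:flat} recalls the known equivalence of $\cY_I$ and $\cZ_I$ and introduces flatness. The heart of the paper is Section \ref{sec:strict}, where we show that every pseudo $I$-category admits a local equivalence to a strict one (Theorem \ref{strictification}). The main theorem follows in Section \ref{sec:main}.

The morphisms of pseudo algebras used in \cite{fiorememoir} and \cite{fiore} are strictly natural, and Section \ref{sec:natural} settles the comparison for these as well. The 2-category $\cX_I$ that they form always has $\cY_\Pi$ as its localization at the local equivalences (Theorem \ref{localization}). It is biequivalent to $\cY_\Pi$ exactly when the components of $I$ are {\it uniformly simply connected} (Theorem \ref{criterion}). A groupoid satisfies this condition only if it has no nontrivial automorphisms. Thus the announced Theorem 7.14 of \cite{fiore} needs to be amended, either by admitting pseudonatural morphisms or by localizing.

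\section{$I$-Categories with Strict Units}\label{sec:units}

We first recall the definitions and treat the case of strict units. Throughout, $I$ is a small category and $q:I\to\Pi$ is the universal functor from $I$ to a groupoid, taken to be the identity on objects. Unless the context says otherwise, bicategories have object set $Obj\,I$ and homomorphisms between them are the identity on objects.

We write $\circ$ for horizontal composition, $\odot$ for vertical composition, and $i_f$ for an identity 2-cell. The coherence isos of a bicategory are $\alpha_{h,g,f}:h\circ(g\circ f)\to(h\circ g)\circ f$, $\lambda_f:1\circ f\to f$ and $\rho_f:f\circ1\to f$. By {\it coherence} we mean the theorem that all formal diagrams built from these commute \cite{maclanepare}. The coherence isos of a homomorphism $F$ are $\gamma_{g,f}:Fg\circ Ff\to F(g\circ f)$ and $\delta_A:1_A\to F1_A$. An {\it icon} $\sigma:F\Rightarrow G$ is a natural family of 2-cells $\sigma_f:Ff\to Gf$ compatible with $\gamma$ and $\delta$. A {\it local equivalence} is a homomorphism that is an equivalence on each hom category. Local equivalences are precisely the equivalences in the 2-category of bicategories, homomorphisms and icons \cite[Proposition 4.3]{icons}.

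\begin{defn}[{\cite[Definition 7.1]{fiore}}]
A {\it pseudo $I$-category} is a bicategory together with an extension of its family of hom categories $X_{A,B}$ to a functor $X:I^2\to Cat$, such that
\begin{equation}\label{N}
X_{k,\ell}(g)\circ X_{j,k}(f)=X_{j,\ell}(g\circ f),\qquad X_{j,j}(1_A)=1_{A'},
\end{equation}
\begin{equation}\label{M}
\begin{gathered}
X_{j,m}(\alpha_{h,g,f})=\alpha_{X_{\ell,m}h,\,X_{k,\ell}g,\,X_{j,k}f},\\
X_{j,k}(\lambda_f)=\lambda_{X_{j,k}f},\qquad X_{j,k}(\rho_f)=\rho_{X_{j,k}f}.
\end{gathered}
\end{equation}
Here $j:A\to A'$, $k$, $\ell$, $m$ are any morphisms of $I$ with the appropriate sources, and the first equation of \eqref{N} is imposed on 2-cells as well as 1-cells. We say that $X$ {\it has strict units} if $\lambda$ and $\rho$ are identities, and that $X$ is {\it strict} if $\alpha$ is an identity too.
\end{defn}

\begin{defn}\label{morphisms}
A {\it pseudonatural morphism} $F:X\to Y$ is a homomorphism of the underlying bicategories with isomorphisms $\nu^f_{j,k}:Y_{j,k}Ff\to FX_{j,k}f$, natural in $f$, such that
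\begin{equation}\label{nu1}
\nu^f_{1,1}=i_{Ff},\qquad \nu^f_{j'j,k'k}=\nu_{j',k'}^{X_{j,k}f}\odot Y_{j',k'}(\nu^f_{j,k}),
\end{equation}
\begin{equation}\label{nu2}
\begin{gathered}
\nu^{g\circ f}_{j,\ell}\odot Y_{j,\ell}(\gamma_{g,f})=\gamma_{X_{k,\ell}g,X_{j,k}f}\odot(\nu^g_{k,\ell}\circ\nu^f_{j,k}),\\
\nu^{1_A}_{j,j}\odot Y_{j,j}(\delta_A)=\delta_{A'}.
\end{gathered}
\end{equation}
It is {\it strictly natural} if every $\nu^f_{j,k}$ is an identity. A {\it 2-cell} $F\Rightarrow G$ is an icon $\sigma$ such that
\begin{equation}\label{nu3}
\sigma_{X_{j,k}f}\odot\nu^f_{j,k}=\nu^f_{j,k}\odot Y_{j,k}(\sigma_f).
\end{equation}
\end{defn}

\begin{notation}
Let $\cX_I^{ps}$ be the 2-category just defined. Let $\cX_I$ be the sub-2-category with the same objects, the strictly natural morphisms, and all 2-cells between them. This is the 2-category of \cite[Definitions 7.1--7.3]{fiore}. Requiring strict units and trivial $\delta$ gives $\cX_I^{u}\subseteq\cX_I$, which is called $\cX$ in \cite{fiore}.

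An object of $\cZ^u_\Pi$ is a strict 2-functor $P:\Pi\to\cC$ into a bicategory with strict units, such that $\alpha_{h,g,f}$ is an identity whenever one of $h,g,f$ is in the image of $P$. A morphism is a homomorphism $F$ with trivial $\delta$ and $FP=P'$, such that $\gamma_{g,f}$ is an identity whenever $g$ or $f$ is in the image of $P$. A 2-cell is an icon $\sigma$ for which $\sigma P$ is an identity.
\end{notation}

The next observation will be used several times.

\begin{lem}\label{basic}
Let $X$ be a pseudo $I$-category, and let $j:C\to A$ and $k:C\to B$ be morphisms of $I$. Then $x=X_{j,k}(1_C)$ is an equivalence from $A$ to $B$, and $\lambda_x=\rho_x$.
\end{lem}
\begin{proof}
By \eqref{N}, $X_{j,k}(1_C)\circ X_{k,j}(1_C)=X_{k,k}(1_C\circ1_C)\cong1_B$, and the same holds with $j$ and $k$ exchanged. In any bicategory $\lambda_{1_C}=\rho_{1_C}$ \cite{kelly64}. Apply $X_{j,k}$ to this equation and use \eqref{M}.
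\end{proof}

\begin{thm}\label{strictunits}
For every small category $I$, the 2-categories $\cX^u_I$ and $\cZ^u_\Pi$ are isomorphic. Corresponding objects have the same underlying bicategory and are related by
$$P(qk)=X_{1,k}(1),\qquad X_{j,k}(f)=P(qk)\circ f\circ P(qj)^{-1}.$$
\end{thm}
\begin{proof}
Let $X$ have strict units. By \eqref{N}, for 1-cells and 2-cells alike,
$$X_{k,1}(1)\circ X_{1,k}(f)=1\circ f=f,\qquad X_{1,k}\bigl(X_{k,1}(1)\circ f'\bigr)=X_{k,k}(1)\circ f'=f'.$$
So $X_{1,k}$ is an isomorphism of categories, and by symmetry so is $X_{j,1}$. Hence $X$ extends uniquely to $\Pi^2$. The axioms for objects, strictly natural morphisms and 2-cells can be checked in one variable at a time. Each then says that some operation commutes with the action of a morphism of $I$, so it also commutes with the inverse action. Thus $\cX_I^u\cong\cX_\Pi^u$, and we may assume $I=\Pi$. This is the situation of \cite[Theorem 7.11]{fiore}. We give the remaining argument because of Remark \ref{correction}.

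Put $Pk=X_{1,k}(1)=X_{k^{-1},1}(1)$. By \eqref{N} we have $X_{1,k}=Pk\circ-$ and $X_{j,1}=-\circ P(j^{-1})$, so $P$ is a functor. Associativity isos with an identity 1-cell as an argument are trivial by coherence. Since $\Pi$ acts invertibly, any triple containing $Pk$ is a translate of a triple containing an identity. Its associativity iso is therefore trivial by \eqref{M}. The same argument applies to $\gamma$.

Conversely, given $P$ in $\cZ^u_\Pi$, the displayed formula defines a functor $X$ satisfying \eqref{N}. The pentagon axiom, with $Pk$ in each of its four places in turn, reduces to
\begin{align*}
\alpha_{Pk\circ h,g,f}&=i_{Pk}\circ\alpha_{h,g,f},&\alpha_{h\circ Pk,g,f}&=\alpha_{h,Pk\circ g,f},\\
\alpha_{h,g\circ Pk,f}&=\alpha_{h,g,Pk\circ f},&\alpha_{h,g,f\circ Pk}&=\alpha_{h,g,f}\circ i_{Pk}.
\end{align*}
This is \eqref{M}, one variable at a time. A morphism of $\cZ_\Pi^u$ commutes with $X_{j,k}$ because the relevant $\gamma$ are trivial. Its hexagon axiom, with $Pk$ in each of the three places, gives \eqref{nu2}. Finally, an icon satisfies $\sigma_{Pk\circ f\circ Pj}=\sigma_{Pk}\circ\sigma_f\circ\sigma_{Pj}$ and $\sigma_1=i_1$. So it satisfies \eqref{nu3} if and only if $\sigma P$ is trivial.
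\end{proof}

\begin{rmk}\label{correction}
In \cite[Notation 7.7]{fiore} only the isos $\alpha_{Pk,f,P\ell}$ are required to be trivial. The stronger condition above is needed. Consider the skeletal monoidal groupoid with object group $\mathbb{F}_2^2$, automorphism groups $\mathbb{F}_2$, and $\alpha_{h,g,f}=h_1g_1f_2$. Let $P$ be the inclusion of the first factor. All $\alpha_{Pk,f,P\ell}$ are trivial, but some $\alpha_{Pk,P\ell,f}$ is not. By the hexagon axiom, the morphisms of \cite[Notation 7.7]{fiore} preserve the latter isos. So this object is not isomorphic to one that comes from a pseudo $I$-category with strict units.
\end{rmk}

With weak units the functors $X_{j,k}$ are only equivalences, and $X$ need not extend to $\Pi^2$. The rest of the paper concerns this case.

\section{Pseudo Double Categories with Flat Folding}\label{sec:flat}

We recall pseudo foldings in terms of companions, and then single out the flat ones. Our pseudo double categories are weak in the horizontal direction. A square with top $f$, bottom $g$, left side $j$ and right side $k$ is called a square $f\to g$ {\it over} $(j,k)$. The horizontal unit square on $j$ is $i^h_j$.

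A {\it companion} of a vertical morphism $j:A\to A'$ is a horizontal morphism $\overline{j}:A\to A'$ with squares $\Gamma(j):\overline j\to1_{A'}$ over $(j,1)$ and $\Gamma'(j):1_A\to\overline j$ over $(1,j)$ such that
$$\Gamma(j)\odot\Gamma'(j)=i^h_j,\qquad \Gamma(j)\circ\Gamma'(j)=\lambda_{\overline j}^{-1}\odot\rho_{\overline j}.$$
Suppose that companions are chosen for all vertical morphisms of $\bD$. A square $\beta:f\to g$ over $(j,k)$ then {\it folds} to the 2-cell
$$\Lambda(\beta)=\Gamma(k)\circ\beta\circ\Gamma'(j):\ \overline k\circ f\to g\circ\overline j,$$
where coherence isos are suppressed. The map $\Lambda$ is a bijection, and it turns composites of squares into pastings of 2-cells. This is the weak form of the correspondence between connection pairs and foldings in \cite[Section 3]{fiore}. Accordingly, by a {\it pseudo folding} \cite[Definition 6.6]{fiore} we mean a choice of companions, with its associated $\Lambda$.

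We use the following facts from \cite[Section 3]{shulman}. Two companions of $j$ are related by a unique isomorphism compatible with their squares. The unit $1_A$ is a companion of the identity, composites of companions are companions, and pseudo double functors preserve companions. The comparison isomorphisms respect these operations. Consequently $j\mapsto\overline j$ is a homomorphism $P_\bD$ into the horizontal bicategory $\mathbf H\bD$, called the {\it holonomy}. A pseudo double functor $F:\bD\to\mathbb E$ that is the identity on vertical categories determines an invertible icon $\phi^F:FP_\bD\Rightarrow P_{\mathbb E}$.

\begin{notation}
The objects of $\cY_I$ are pseudo double categories with vertical category $I$ and a pseudo folding. The morphisms are pseudo double functors that are the identity on $I$. The 2-cells are vertical natural transformations whose components at objects are identities.

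The objects of $\cZ_I$ are homomorphisms $P:I\to\cC$. A morphism $P\to P'$ is a homomorphism $F:\cC\to\cC'$ with an invertible icon $\phi^F:FP\Rightarrow P'$. A 2-cell is an icon $\sigma:F\Rightarrow G$ such that $\phi^G\odot\sigma P=\phi^F$.
\end{notation}

A morphism of $\cZ_I$ is an equivalence if and only if $F$ is a local equivalence. Indeed, an adjoint inverse of $F$ becomes an inverse in $\cZ_I$ when equipped with the mate of $(\phi^F)^{-1}$.

The next theorem is known in substance; see \cite{verity}, \cite[Theorems 4.6 and 7.14]{fiore} and \cite[Appendix C]{framed}. We recall the argument, since formula \eqref{fold} is needed later.

\begin{thm}\label{YZ}
The 2-functor $\cL:\cY_I\to\cZ_I$, $\bD\mapsto P_\bD$, is a 2-equivalence.
\end{thm}
\begin{proof}
Given $P:I\to\cC$, the 2-cells $Pk\circ f\to g\circ Pj$ are the squares of a pseudo double category under pasting. The unit isos identify its horizontal bicategory with $\cC$ and make $Pj$ a companion of $j$, with holonomy $P$. So $\cL$ is surjective up to isomorphism.

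Applying a morphism $F$ of $\cY_I$ to the definition of $\Lambda$ gives
\begin{equation}\label{fold}
\Lambda(F\beta)=(i_{Fg}\circ\phi_j)\odot\gamma^{-1}\odot F\Lambda(\beta)\odot\gamma\odot(\phi_k^{-1}\circ i_{Ff}),
\end{equation}
where $\phi=\phi^F$. Thus $F$ is determined by $\cL F$. Conversely, for any morphism $(F,\phi):P_\bD\to P_{\mathbb E}$, formula \eqref{fold} extends $F$ to all squares. The extension preserves vertical composition because $\phi$ is an icon. The iso $\gamma$ is natural for all squares because the two copies of $\phi$ on a shared vertical edge cancel. The iso $\delta$ is natural because $\Lambda(i_j^h)$ is trivial. Taking $\beta=\Gamma(j)$ shows that the associated icon is $\phi$.

An icon $\sigma:F\Rightarrow G$ is natural with respect to $\beta$ if and only if
$$(\sigma_g\circ i_{\overline j})\odot\Lambda(F\beta)=\Lambda(G\beta)\odot(i_{\overline k}\circ\sigma_f).$$
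By \eqref{fold} and the naturality of $\sigma$ at the 2-cell $\Lambda(\beta)$, this follows from $\phi^G\odot\sigma P=\phi^F$. For $\beta=\Gamma(j)$ it is the component of that equation at $j$. Hence $\cL$ is an isomorphism on hom categories.
\end{proof}

\begin{defn}
A homomorphism $P:I\to\cC$ is {\it flat} if there are a homomorphism $R:\Pi\to\cC$ and an invertible icon $Rq\cong P$. An object of $\cY_I$ is {\it flat} if its holonomy is. We write $\cZ_I^{flat}$ and $\cY_I^{flat}$ for the full sub-2-categories of flat objects.
\end{defn}

The target of a morphism out of a flat object is flat. In particular, flatness is invariant under equivalence and does not depend on the choice of companions.

\begin{lem}\label{restriction}
Restriction along $q$ is a 2-equivalence $q^*:\cZ_\Pi\to\cZ_I^{flat}$.
\end{lem}
\begin{proof}
Let $R,R':\Pi\to\cC$ be homomorphisms. We claim that an invertible icon $Rq\Rightarrow R'q$ is the restriction of exactly one icon $R\Rightarrow R'$. Let $E$ be the category whose morphisms are pairs $(u,\theta)$, with $u$ in $\Pi$ and $\theta:Ru\to R'u$, composed by
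$$(v,\theta')(u,\theta)=\bigl(vu,\ \gamma\odot(\theta'\circ\theta)\odot\gamma^{-1}\bigr).$$
Icons $R\Rightarrow R'$ are sections of $E\to\Pi$, and icons $Rq\Rightarrow R'q$ are lifts of $q$ to $E$. Suppose $\theta$ is invertible. Since $Ru$ is an equivalence, horizontal composition with $\theta$ on either side is bijective on sets of parallel 2-cells. So $(u,\theta)$ has a left and a right inverse. The claim now follows from the universal property of $\Pi$. Applying it also to the inverse icon shows that the extension is invertible.

Hence $q^*$ is bijective on morphisms between given objects. By uniqueness, the equation $\phi^G\odot\sigma R=\phi^F$ holds as soon as its restriction does, so $q^*$ is bijective on 2-cells. It is surjective up to isomorphism by the definition of flatness.
\end{proof}

Flatness can be tested topologically. Let $\mathcal G\subseteq\cC$ consist of the equivalences and the invertible 2-cells between them. Its Duskin nerve $N\mathcal G$ is a Kan complex with $\pi_2(N\mathcal G,A)=Aut(1_A)$ and $\pi_n=0$ for $n\geq3$. For a category $J$, simplicial maps $NJ\to N\mathcal G$ correspond to homomorphisms $J\to\mathcal G$ with trivial $\delta$ and arbitrary object map. See \cite{duskin} and \cite[Section 4]{ccg}. Applied to $J\times[1]$, this shows that two such homomorphisms are related by an invertible icon exactly when they are homotopic relative to the vertices. Every homomorphism is isomorphic to one with trivial $\delta$. Therefore a homomorphism $P:I\to\cC$ with values in equivalences induces maps
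$$P_*:\pi_2(BI,A)\to Aut(1_A).$$

\begin{prop}\label{pi2}
A homomorphism $P:I\to\cC$ is flat if and only if every $Pj$ is an equivalence and $P_*$ is trivial for every object $A$.
\end{prop}
\begin{proof}
The conditions are necessary because $\Pi$ is a groupoid and $\pi_2(B\Pi)=0$. Suppose that they hold. Attach cells of dimension at least 3 to $BI$ to obtain a space $K$ with $\pi_n(K)=0$ for all $n\geq2$ and all base points. Then $Bq$ extends to a homotopy equivalence $K\to B\Pi$. It is the identity on vertices, so it has a homotopy inverse relative to the vertices.

The map $|P|:BI\to|N\mathcal G|$ extends over the new 3-cells because $P_*$ is trivial. It extends over the higher cells because $\pi_n(N\mathcal G)=0$ for $n\geq3$. We obtain a map $B\Pi\to K\to|N\mathcal G|$ whose composite with $Bq$ is homotopic to $|P|$ relative to the vertices. Since $N\mathcal G$ is a Kan complex, the map and the homotopy may be taken to be simplicial. They give $R$ and the icon $Rq\cong P$.
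\end{proof}

\begin{examp}\label{sphere}
Let $I$ be the six-element poset $\{a_0,b_0\}<\{a_1,b_1\}<\{a_2,b_2\}$, so that $BI$ is a 2-sphere. Let $\cC$ have one 1-cell between any two objects, with 2-cells $\mathbb Z$ and both compositions given by addition. Homomorphisms $I\to\cC$ are classified up to icons by $H^2(BI;\mathbb Z)=\mathbb Z$. All of them take values in equivalences, but only those of class zero are flat.
\end{examp}

\section{Strictification of Pseudo $I$-Categories}\label{sec:strict}

Fix a pseudo $I$-category $X$. As in the usual strictification of a bicategory \cite{maclanepare}, we shall compose strings of 1-cells by concatenation. Equation \eqref{N} forces us to identify certain strings, and the unit laws force further identifications. We must show that no closed chain of identifications produces a nontrivial automorphism. The key is Lemma \ref{slide}, which lets us organize the unit identifications into a directed system. The zigzags below resemble the hammocks of Dwyer and Kan \cite{dwyerkan}, and the directed system resembles Kelly's construction for well-pointed endofunctors \cite{kelly80}.

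Let $U_{A,B}$ be the set of spans $A\xleftarrow{j}C\xrightarrow{k}B$ in $I$, modulo the equivalence relation generated by $(j,k)\sim(jm,km)$. Write $[j,k]$ for the class of a span, and put $e_A=[1_A,1_A]$. Postcomposition makes $U$ a functor $I^2\to Sets$, and $U_{j,j}(e_A)=e_{A'}$.

A {\it letter} from $A$ to $B$ is either an object $f$ of $X_{A,B}$ or an element $[j,k]$ of $U_{A,B}$. Letters of the second kind are {\it span letters}. The {\it value} of a letter is $|f|=f$ or $|[j,k]|=X_{j,k}(1_C)$. It is well defined by \eqref{N} and commutes with the action of $I^2$. Note that $e_A$ and $1_A$ are different letters with the same value.

A {\it string} is a sequence $\xi=(x_n,\dots,x_1)$ with $n\geq1$, where $x_i$ is a letter from $A_{i-1}$ to $A_i$. A tuple $\mathbf j=(j_0,\dots,j_n)$ of morphisms $j_i:A_i\to A_i'$ acts on $\xi$ by applying $(j_{i-1},j_i)$ to $x_i$. A {\it word} is a class of strings under the equivalence relation generated by $\xi\sim\mathbf j\xi$ for tuples in which $j_0$ and $j_n$ are identities. Words from $A$ to $B$ form a set $W_{A,B}$. The map $W_{j,k}$ is induced by any tuple with ends $j$ and $k$. Concatenation of words is well defined and associative, and it satisfies \eqref{N} with $e_A$ in place of $1_A$.

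\begin{lem}\label{descend}
Let $t(\xi)$ be the composite of the values of the letters of $\xi$, formed with a fixed bracketing and with identity 1-cells inserted at fixed places. Let $\kappa(\xi):t(\xi)\to t'(\xi)$ be the coherence iso between two such composites. Then
$$t(\mathbf j\xi)=X_{j_0,j_n}t(\xi),\qquad\kappa(\mathbf j\xi)=X_{j_0,j_n}\kappa(\xi).$$
In particular $t(\xi)$ and $\kappa(\xi)$ depend only on the word of $\xi$.
\end{lem}
\begin{proof}
The first equation follows from \eqref{N} by induction on the bracketing. The second holds for a single instance of $\alpha$, $\lambda$ or $\rho$ by \eqref{M}. It is preserved by inverses and vertical composites because $X_{j_0,j_n}$ is a functor, and by whiskering because of \eqref{N}.
\end{proof}

So a word $w$ has a value $|w|=|x_n|\circ(\cdots\circ(|x_2|\circ|x_1|))$, and there are rebracketing isos $a_{v,w}:|v|\circ|w|\to|vw|$.

For $0\leq i\leq n$, let $s_i\xi$ be obtained from $\xi$ by inserting the letter $e_{A_i}$ at the object $A_i$. We have $s_i(\mathbf j\xi)=\mathbf j'(s_i\xi)$, where $\mathbf j'$ is $\mathbf j$ with $j_i$ repeated. Hence $s_i$ is defined on words and commutes with $W_{j,k}$. Let
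$$\kappa_i(w):|s_iw|\to|w|$$
be the coherence iso that deletes the inserted identity. By Lemma \ref{descend} it is well defined and commutes with $X_{j,k}$.

\begin{lem}\label{slide}
If the $i$-th letter of $w$ is a span letter, then $s_iw=s_{i-1}w$ and $\kappa_i(w)=\kappa_{i-1}(w)$.
\end{lem}
\begin{proof}
Choose a string representing $w$, with $x_i=[j,k]$ for a span with apex $C$. Replace $x_i$ by two letters to obtain
$$(\dots,[1_C,k],[j,1_C],\dots).$$
Acting at the new object $C$ by $k$ gives $(\dots,e_{A_i},[j,k],\dots)$. Acting there by $j$ gives $(\dots,[j,k],e_{A_{i-1}},\dots)$. Thus $s_iw=s_{i-1}w$.

Bracket this word in the same way as $w$, with the two displayed letters grouped together in the place of $x_i$. Let $b$ be the rebracketing iso from $|s_iw|$ to the resulting composite. By Lemma \ref{descend}, $b$ is the same for both representing strings. By coherence, $\kappa_i(w)$ is $b$ followed by a whiskering of $\lambda_{|x_i|}$, and $\kappa_{i-1}(w)$ is $b$ followed by the same whiskering of $\rho_{|x_i|}$. These agree by Lemma \ref{basic}.
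\end{proof}

Suppose that $w$ has $r$ letters which are not span letters. They cut $w$ into $r+1$ {\it blocks} of span letters, some possibly empty. The list $p\in\mathbb N^{r+1}$ of block lengths is the {\it shape} of $w$. Each position $i\in\{0,\dots,n\}$ belongs to exactly one block, and by Lemma \ref{slide} both $s_iw$ and $\kappa_i(w)$ depend only on that block. Insertions in different blocks commute, and the two resulting composites of isos $\kappa_i$ agree by coherence.

For each $p'\geq p$ we therefore have a well-defined {\it padding} $w^{p'}$ of shape $p'$ and an isomorphism $\kappa^{p'}(w):|w^{p'}|\to|w|$. For $p''\geq p'$ they satisfy
\begin{equation}\label{transitive}
(w^{p'})^{p''}=w^{p''},\qquad\kappa^{p''}(w)=\kappa^{p'}(w)\odot\kappa^{p''}(w^{p'}).
\end{equation}
Write $w\approx w'$ if $w^p=(w')^p$ for some $p$, and in that case put
$$c_{w',w}=\kappa^p(w')\odot\kappa^p(w)^{-1}:|w|\to|w'|.$$

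\begin{lem}\label{clique}
The relation $\approx$ is an equivalence relation, and $c_{w',w}$ does not depend on $p$. Moreover:
\begin{enumerate}
\item $c_{w'',w'}\odot c_{w',w}=c_{w'',w}$ and $c_{w,s_iw}=\kappa_i(w)$.
\item $W_{j,k}$ preserves $\approx$, and $X_{j,k}(c_{w',w})=c_{W_{j,k}w',\,W_{j,k}w}$.
\item If $v\approx v'$ and $w\approx w'$ are composable, then $vw\approx v'w'$ and
$$c_{v'w',vw}\odot a_{v,w}=a_{v',w'}\odot(c_{v',v}\circ c_{w',w}).$$
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{transitive}, enlarging $p$ preserves the equation $w^p=(w')^p$ and does not change $c_{w',w}$. Any two elements of $\mathbb N^{r+1}$ have an upper bound. This proves the first sentence and (i). Part (ii) holds because $s_i$ and $\kappa_i$ commute with the action.

By (i), it suffices to prove (iii) when one of $v,w$ is obtained from $v',w'$ by a single insertion and the other is unchanged. Then $vw$ is obtained from $v'w'$ by an insertion at the corresponding position. By (i) again, each $c$ in the equation is either an identity or the coherence iso deleting that inserted unit. Evaluated on representing strings, the equation is an instance of coherence.
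\end{proof}

\begin{thm}\label{strictification}
For every small category $I$ and every pseudo $I$-category $X$, there are a strict $I$-category $S$ and a strictly natural morphism $X\to S$ which is a local equivalence.
\end{thm}
\begin{proof}
Make $W_{A,B}$ into a category by taking the morphisms $w\to w'$ to be the 2-cells $|w|\to|w'|$. Let $I^2$ act on morphisms through $X$. Extend concatenation to morphisms by $(\beta',\beta)\mapsto a\odot(\beta'\circ\beta)\odot a^{-1}$. This composition is strictly associative by coherence, and it satisfies \eqref{N} by Lemma \ref{descend}.

By Lemma \ref{clique} (i), the isomorphisms $c$ form a subgroupoid of $W_{A,B}$ which contains every object and has at most one morphism between any two. Let $S_{A,B}$ be obtained by collapsing it. That is, we identify $\approx$-equivalent words, and we identify each morphism $\beta$ with all its composites $c\odot\beta\odot c$. The quotient functor $W_{A,B}\to S_{A,B}$ is fully faithful and surjective on objects. By (ii) and (iii), the action and the composition descend to $S$.

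We have $e_Bw\approx w\approx we_A$, and
$$c_{w,e_Bw}\odot a_{e_B,w}=\lambda_{|w|},\qquad c_{w,we_A}\odot a_{w,e_A}=\rho_{|w|}.$$
By the naturality of $\lambda$ and $\rho$, the class of $e_A$ is then a strict unit for morphisms as well as for objects. So $S$ is a strict $I$-category.

Send a 1-cell $f$ of $X$ to the class of the one-letter word $(f)$. This defines fully faithful functors $X_{A,B}\to S_{A,B}$, strictly natural in $A$ and $B$. They are essentially surjective because $w\cong(|w|)$. Let $\gamma_{g,f}:(g,f)\to(g\circ f)$ and $\delta_A:(e_A)\to(1_A)$ be given by identity 2-cells of $X$. Then \eqref{nu2} is immediate. Both sides of the hexagon axiom are represented by $\alpha_{h,g,f}$. The composites in the two unit axioms are represented by $\lambda_f:(e_B,f)\to(f)$ and $\rho_f:(f,e_A)\to(f)$, which are identities in $S$.
\end{proof}

\section{Pseudo Algebras and Flat Foldings}\label{sec:main}

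We can now compare $\cX_I^{ps}$ with $\cY_I$ and $\cZ_I$. The comparison is a Grothendieck construction.

For a pseudo $I$-category $X$, let $\cJ X$ have vertical category $I$ and the same horizontal bicategory as $X$. A square $f\to g$ over $(j,k)$ is a 2-cell $\beta:X_{j,k}f\to g$. Its vertical composite with a square $\beta'$ over $(j',k')$ is $\beta'\odot X_{j',k'}(\beta)$. Horizontal composition of squares is horizontal composition of 2-cells, and $i_j^h$ is an identity 2-cell. These operations are well defined and satisfy the interchange law by \eqref{N}. The coherence isos are natural for all squares by \eqref{M}. So $\cJ X$ is a pseudo double category.

For $j:A\to A'$ put $\overline j=X_{1,j}(1_A)$. Then $X_{j,1}(\overline j)=1_{A'}$, so we may take $\Gamma(j)$ and $\Gamma'(j)$ to be given by identity 2-cells. The first companion equation is clear. The second says that $\lambda_{\overline j}=\rho_{\overline j}$, which is Lemma \ref{basic}. Thus $\cJ X$ is an object of $\cY_I$.

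\begin{lem}\label{localiso}
The construction $\cJ$ extends to a 2-functor $\cX_I^{ps}\to\cY_I$ which is an isomorphism on hom categories.
\end{lem}
\begin{proof}
Let $\chi^f_{j,k}:f\to X_{j,k}f$ be the square over $(j,k)$ given by the identity 2-cell. Every square factors uniquely as some $\chi^f_{j,k}$ followed by a square over $(1,1)$. Hence a morphism $F:\cJ X\to\cJ Y$ is determined by its horizontal homomorphism and the squares $F\chi^f_{j,k}$. The latter are 2-cells
$$\nu^f_{j,k}:Y_{j,k}Ff\to FX_{j,k}f.$$
Preservation of vertical composition and identities is equivalent to \eqref{nu1} together with the naturality of $\nu$ in $f$. Naturality of $\gamma$ and $\delta$ with respect to the squares $\chi$ is \eqref{nu2}. Naturality of an icon with respect to them is \eqref{nu3}.

It remains to show that $\nu^f_{j,k}$ is automatically invertible. Since $\Gamma$ and $\Gamma'$ are given by identity 2-cells, the fold of a square $\beta$ over $(j,k)$ is $i_1\circ\beta\circ i_{\overline j}$, up to coherence isos. By Lemma \ref{basic}, $\overline j$ is an equivalence. So $\Lambda(\beta)$ is invertible if and only if the 2-cell $\beta:X_{j,k}f\to g$ is invertible, and the same holds in $\cJ Y$. In particular $\Lambda(\chi^f_{j,k})$ is invertible. By \eqref{fold} so is $\Lambda(F\chi^f_{j,k})$, and hence so is $\nu^f_{j,k}$.
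\end{proof}

\begin{thm}\label{main}
Let $I$ be any small category, with fundamental groupoid $\Pi$. Then $\cJ X$ is flat for every pseudo $I$-category $X$, and the 2-functors
$$\cX_I^{ps}\xrightarrow{\ \cJ\ }\cY_I^{flat}\xrightarrow{\ \cL\ }\cZ_I^{flat}\xleftarrow{\ q^*\ }\cZ_\Pi\xleftarrow{\ \cL\ }\cY_\Pi$$
are biequivalences which are isomorphisms on hom categories. An object of $\cY_I$ is equivalent to some $\cJ X$ if and only if its holonomy takes values in equivalences and vanishes on $\pi_2(BI,A)$ for every object $A$.
\end{thm}
\begin{proof}
First let $S$ be a strict $I$-category, and let $P$ be the strict 2-functor on $\Pi$ associated to it by Theorem \ref{strictunits}. The squares that exhibit $\overline k\circ\overline j=\overline{kj}$ as a composite companion in $\cJ S$ are composites of squares given by identity 2-cells. So they are the chosen squares of $\overline{kj}$, and likewise for units. Hence the holonomy of $\cJ S$ has trivial coherence isos and equals $Pq$. It is flat.

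For general $X$, Theorem \ref{strictification} gives a local equivalence $\cL\cJ X\to\cL\cJ S$ with $S$ strict. This is an equivalence in $\cZ_I$, so $\cJ X$ is flat.

By Theorem \ref{YZ} and Lemmas \ref{restriction} and \ref{localiso}, it now suffices to show that, for each homomorphism $R:\Pi\to\cC$, the object $Rq$ is equivalent to some $\cL\cJ S$. Let $\mathcal S$ be the category obtained from $\Pi$ by freely adjoining a morphism for each 1-cell of $\cC$. Its morphisms are the alternating sequences $s=u_rf_ru_{r-1}\cdots f_1u_0$ with $r\geq0$, $u_i$ in $\Pi$ and $f_i$ in $\cC$. Composition concatenates two sequences and multiplies the two adjacent morphisms of $\Pi$. With a fixed bracketing, put
$$Es=Ru_r\circ f_r\circ\cdots\circ f_1\circ Ru_0.$$
Define $Es'\circ Es\to E(s's)$ by rebracketing and applying $\gamma^R$ at the junction, and take $\delta^E=\delta^R$. By coherence and the axioms for $R$, this makes $E$ a homomorphism that restricts to $R$ on $\Pi$.

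Define the 2-cells $s\to s'$ to be the 2-cells $Es\to Es'$, composed horizontally by conjugating with $\gamma^E$. The homomorphism axioms for $E$ imply that this composition is strictly associative and unital. So $\mathcal S$ becomes a 2-category, with a strict 2-functor $P:\Pi\to\mathcal S$ such that $EP=R$. The homomorphism $E:\mathcal S\to\cC$ is locally fully faithful, and $E(1f1)\cong f$. It is therefore an equivalence from $P$ to $R$. If $S$ is the strict $I$-category associated to $P$, then $\cL\cJ S=Pq\simeq Rq$.

The last assertion follows from Proposition \ref{pi2}.
\end{proof}

\begin{cor}
Let $I$ be a small category.
\begin{enumerate}
\item The 2-functor $\cJ:\cX_I^{ps}\to\cY_I$ is a biequivalence if and only if $I$ is a groupoid.
\item Every object of $\cY_I$ whose companions are equivalences is equivalent to some $\cJ X$ if and only if $\pi_2(BI,A)=0$ for all $A$.
\end{enumerate}
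\end{cor}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}. For necessity in (i), note that the identity $I\to I$ is flat only if $I$ is a groupoid. For (ii), consider the canonical map from $NI$ to the nerve of its Whitehead 2-groupoid. It is the identity on vertices and an isomorphism on $\pi_2$ \cite{ms}. So the corresponding object of $\cZ_I$ is flat only if $\pi_2$ vanishes.
\end{proof}

For instance, a nonzero class in Example \ref{sphere} gives a pseudo double category whose companions are all invertible but which comes from no pseudo $I$-category.

\section{Strictly Natural Morphisms}\label{sec:natural}

Finally we return to the 2-category $\cX_I$. Its inclusion into $\cX_I^{ps}$ is bijective on objects and locally fully faithful. So the only question is which pseudonatural morphisms are isomorphic to strictly natural ones.

We use transport of structure. Given a pseudonatural morphism $F$ and arbitrary isomorphisms $\theta_f:F'f\to Ff$, there is a unique way to make $F'$ a pseudonatural morphism so that $\theta$ is a 2-cell. The result is strictly natural exactly when
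\begin{equation}\label{transport}
F'X_{j,k}f=Y_{j,k}F'f\quad\text{and}\quad\theta_{X_{j,k}f}=\nu^f_{j,k}\odot Y_{j,k}(\theta_f).
\end{equation}
The first result uses a free resolution, in the spirit of the flexible algebras of \cite{bkp}.

\begin{thm}\label{localization}
For every small category $I$, the inclusion $\cX_I\to\cX_I^{ps}$ has a left biadjoint whose unit is an equivalence. Consequently $\cX^{ps}_I\simeq\cY_\Pi$ is the bicategorical localization of $\cX_I$ at the local equivalences.
\end{thm}
\begin{proof}
Call a functor $I^2\to Sets$ with compositions and units satisfying \eqref{N} an {\it $I$-magma}. No associativity or unit law is imposed. These are the algebras for a many-sorted equational theory, so free $I$-magmas exist.

Given $X$, let $T$ be the free $I$-magma on the family of sets $Obj\,X_{A,B}$, and let $\varepsilon:T\to Obj\,X$ be the evaluation map. Let $X^c_{A,B}$ have objects $T_{A,B}$, the morphisms $t\to t'$ being the 2-cells $\varepsilon t\to\varepsilon t'$. The structure of $X$ lifts uniquely to $X^c$, and $\varepsilon:X^c\to X$ is a strictly natural local equivalence. By Theorem \ref{main} it is an equivalence in $\cX_I^{ps}$.

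Let $F:X^c\to Y$ be a pseudonatural morphism. Consider the triples $(t,y,\theta)$ with $t$ in $T$ and $\theta:y\to Ft$ an invertible 2-cell of $Y$. Put
\begin{align*}
(j,k)\cdot(t,y,\theta)&=\bigl(T_{j,k}t,\ Y_{j,k}y,\ \nu^t_{j,k}\odot Y_{j,k}\theta\bigr),\\
(t',y',\theta')\circ(t,y,\theta)&=\bigl(t'\circ t,\ y'\circ y,\ \gamma_{t',t}\odot(\theta'\circ\theta)\bigr),
\end{align*}
and take $(1_A,1_A,\delta_A)$ as units. By \eqref{nu1} and \eqref{nu2}, the triples form an $I$-magma. Its projection to $T$ is surjective, so by freeness it has a section $t\mapsto(t,F't,\theta_t)$ which is a map of $I$-magmas. This section satisfies \eqref{transport}. Thus $F$ is isomorphic to a strictly natural morphism.

It follows that an inverse $X\to X^c$ of $\varepsilon$ induces equivalences
$$\cX_I(X^c,Y)\simeq\cX_I^{ps}(X^c,Y)\simeq\cX_I^{ps}(X,Y)$$
for all $Y$. Hence $X\mapsto X^c$ is a left biadjoint. Its unit is an equivalence, and the components of its counit are local equivalences.

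Now let $\mathcal B$ be any bicategory. A homomorphism $\cX_I\to\mathcal B$ that sends local equivalences to equivalences also sends the counit to an equivalence. So composition with the inclusion and composition with its biadjoint are inverse biequivalences between such homomorphisms and all homomorphisms $\cX_I^{ps}\to\mathcal B$. This is the universal property of the localization.
\end{proof}

It remains to decide when no localization is needed. Let $U^n_{A,B}$ be the set of words from $A$ to $B$ that consist of $n$ span letters. It depends only on $I$. Its elements are the zigzags $A\leftarrow\cdot\rightarrow\cdots\leftarrow\cdot\rightarrow B$ of $2n$ arrows, modulo natural transformations of zigzags that fix both ends.

\begin{defn}
A connected component $J$ of $I$ is {\it uniformly simply connected} if there are an object $O$ of $J$, an integer $n\geq1$, and elements $\omega_B\in U^n_{O,B}$ for all $B$ in $J$, such that $U^n_{1,k}(\omega_B)=\omega_{B'}$ for every $k:B\to B'$ in $J$.
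\end{defn}

Such a component is simply connected. Indeed, $\omega_B$ determines $u_B\in\Pi(O,B)$ with $qk=u_{B'}u_B^{-1}$ for all $k:B\to B'$. So $u_{B'}u_B^{-1}$ is the only morphism $B\to B'$ in $\Pi$.

\begin{thm}\label{criterion}
For a small category $I$ the following are equivalent.
\begin{enumerate}
\item The 2-functor $\cJ:\cX_I\to\cY_I^{flat}$ is a biequivalence.
\item There exists a biequivalence between $\cX_I$ and $\cY_\Pi$.
\item Every component of $I$ is uniformly simply connected.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{main}, (i) implies (ii).

Assume (iii), and let $F:X\to Y$ be a pseudonatural morphism. By Theorem \ref{main} and transport of structure, (i) will follow once the underlying pseudonatural transformation of $F$ is shown to be isomorphic to a strict one. We may work on one component $J\times J'$ of $I^2$, with base objects $O$ and $O'$.

Reversing $\omega_B$ gives a zigzag from $B$ to the base object of its component. Let $x_B$ and $x_B^*$ be the values in $X$ of $\omega_B$ and its reverse, and let $y_B$ and $y_B^*$ be their values in $Y$. They are equivalences by Lemma \ref{basic}. They satisfy $X_{1,k}x_B=x_{B'}$ and $X_{k,1}x_B^*=x_{B'}^*$, and similarly in $Y$. Define equivalences of categories
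\begin{align*}
r_{A,B}&:X_{A,B}\to X_{O,O'},& f&\mapsto x_B^*\circ(f\circ x_A),\\
s_{A,B}&:Y_{O,O'}\to Y_{A,B},& h&\mapsto y_B\circ(h\circ y_A^*).
\end{align*}
By \eqref{N} we have $r_{A',B'}X_{j,k}=r_{A,B}$ and $Y_{j,k}s_{A,B}=s_{A',B'}$. So $r$ is a strict transformation to a constant functor, and $s$ is a strict transformation from a constant functor.

Since their components are equivalences, $r$ and $s$ have pseudonatural inverses. Hence $F\cong sGr$ for a pseudonatural transformation $G$ between the two constant functors. Such a $G$ is a functor from $J\times J'$ to the groupoid of functors $X_{O,O'}\to Y_{O,O'}$ and natural isomorphisms. As $J\times J'$ is simply connected, $G$ is isomorphic to a constant functor $G_0$. Then $sG_0r$ is strict and isomorphic to $F$. This proves (i).

To see that (ii) implies (iii), we use a property that is invariant under biequivalence. Call an object of a 2-category {\it subterminal} if any two parallel morphisms into it are isomorphic. Call a category {\it chaotic} if it has exactly one morphism from any object to any other; it may be empty. Both $\cX_I$ and $\cZ_\Pi$ have products, formed one hom category at a time.

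In either 2-category, an object $T$ is subterminal if and only if its hom categories are chaotic. Sufficiency is clear. Conversely, an isomorphism between the two projections $T\times T\to T$ gives natural isomorphisms $\theta_{f,g}:f\to g$ for all parallel $f$ and $g$. Naturality forces every $\beta:f\to g$ to equal $\theta_{g,g}^{-1}\odot\theta_{f,g}$.

The invariant property is the following.
\begin{quote}
$(*)$ If a morphism $T'\to T$ between subterminal objects is not an equivalence, then there is a morphism $Y\to T$ such that $Y\times T'$ is subterminal and $Y$ is not.
\end{quote}
We check $(*)$ in $\cZ_\Pi$. Since $T'\to T$ is not a local equivalence, there are $A$ and $B$ with $T'(A,B)$ empty and $T(A,B)$ nonempty. Both bicategories receive a homomorphism from $\Pi$. So the components $J$ of $A$ and $J'$ of $B$ are distinct, and the same emptiness conditions hold for all pairs in $J\times J'$. Let $Y$ be the category with one morphism between any two objects in the same component of $I$, two morphisms labelled $0$ and $1$ from each object of $J$ to each object of $J'$, and no others. Composition preserves labels. Then $Y$ lies under $\Pi$, maps to $T$, and has the required properties.

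Under (ii), property $(*)$ therefore holds in $\cX_I$. Let $T'_{A,B}$ be the chaotic category on $\coprod_{n\geq1}U^n_{A,B}$. With concatenation and the units $e_A$, this is a pseudo $I$-category. Let $T_{A,B}$ be the terminal category if $A$ and $B$ lie in the same component, and empty otherwise. There is a unique morphism $T'\to T$.

If $Y$ maps to $T$, then $T'_{A,B}$ is nonempty whenever $Y_{A,B}$ is. So $Y$ is subterminal whenever $Y\times T'$ is. By $(*)$, the morphism $T'\to T$ is an equivalence in $\cX_I$. An inverse provides zigzags $\omega_{A,B}$, for $A$ and $B$ in the same component, that are strictly natural in $A$ and $B$. The action preserves length, so the length of $\omega_{O,B}$ is constant as $B$ ranges over the component of $O$. This is (iii).
\end{proof}

\begin{cor}\label{special}
Suppose that $I$ is a groupoid or a finite category. Then $\cX_I$ is biequivalent to $\cY_\Pi$ if and only if $\pi_1(BI,A)$ is trivial for all $A$.
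\end{cor}
\begin{proof}
Necessity follows from Theorem \ref{criterion} and the remark preceding it. In a groupoid with no nontrivial automorphisms, take $\omega_B=[1_O,u_B]$, where $u_B$ is the unique morphism $O\to B$.

Now let $I$ be finite with simply connected components. The $\approx$-classes of words in span letters form a strict $I$-category with discrete hom categories. By Theorem \ref{strictunits} it receives a functor $P$ from $\Pi$. This functor is full, because the class of $[j,k]$ is $P(qk)\circ P(qj)^{-1}$. Hence any two parallel zigzags have a common padding. Choose the $\omega_B$ arbitrarily, and pad them to a common length at which the finitely many required equations hold.
\end{proof}

\begin{examp}
Let $I$ be a nontrivial group, and let $X$ be the chaotic category on the set $I$, with the group multiplication and $X_{j,k}(f)=kfj^{-1}$. The morphism from $X$ to the terminal $I$-category becomes an equivalence in $\cY_I$. There is no strictly natural morphism in the other direction, since the action has no fixed object. By Corollary \ref{special}, no other comparison gives a biequivalence either. So \cite[Theorem 7.14]{fiore}, read with the morphisms of \cite[Definition 7.2]{fiore} and with the 2-cells of $\cY_I$ and $\cZ_I$ used here, holds only for groupoids without nontrivial automorphisms. Theorems \ref{main} and \ref{localization} are versions of it that hold in general.
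\end{examp}

\begin{examp}
Let $I$ be the infinite zigzag $\cdot\rightarrow\cdot\leftarrow\cdot\rightarrow\cdots$. Then $BI$ is contractible, but $I$ is not uniformly simply connected, because no single $n$ reaches every object from $O$. Consider the object $T'$ in the proof of Theorem \ref{criterion}. Every strict $I$-category receives a strictly natural morphism from $\Pi=T$, and $T'$ does not. So $T'$ is not equivalent in $\cX_I$ to any strict $I$-category. Thus the local equivalence of Theorem \ref{strictification} cannot in general be improved to an equivalence in $\cX_I$, in contrast with the coherence theorem for pseudo algebras over 2-monads in \cite{power}.
\end{examp}

\begin{thebibliography}{99}

\bibitem{benabou} J.~B\'enabou. Introduction to bicategories. In {\em Reports of the Midwest Category Seminar}, pages 1--77. Springer, 1967.

\bibitem{bkp} R.~Blackwell, G.M.~Kelly, and A.J.~Power. Two-dimensional monad theory. {\em J. Pure Appl. Algebra}, 59:1--41, 1989.

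\bibitem{brownmosa} R.~Brown and G.H.~Mosa. Double categories, 2-categories, thin structures and connections. {\em Theory Appl. Categ.}, 5:163--175, 1999.

\bibitem{brownspencer} R.~Brown and C.B.~Spencer. Double groupoids and crossed modules. {\em Cahiers Topologie G\'eom. Diff\'erentielle}, 17:343--362, 1976.

\bibitem{ccg} P.~Carrasco, A.M.~Cegarra, and A.R.~Garz\'on. Nerves and classifying spaces for bicategories. {\em Algebr. Geom. Topol.}, 10:219--274, 2010.

\bibitem{duskin} J.W.~Duskin. Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories. {\em Theory Appl. Categ.}, 9:198--308, 2002.

\bibitem{dwyerkan} W.G.~Dwyer and D.M.~Kan. Calculating simplicial localizations. {\em J. Pure Appl. Algebra}, 18:17--35, 1980.

\bibitem{fiorememoir} T.M.~Fiore. Pseudo limits, biadjoints, and pseudo algebras: categorical foundations of conformal field theory. {\em Mem. Amer. Math. Soc.}, 182(860), 2006.

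\bibitem{fiorecob} T.M.~Fiore. On the cobordism and commutative monoid with cancellation approaches to conformal field theory. {\em J. Pure Appl. Algebra}, 209:583--620, 2007.

\bibitem{fiore} T.M.~Fiore. Pseudo algebras and pseudo double categories. {\em J. Homotopy Relat. Struct.}, 2(2):119--170, 2007. Statements are quoted from arXiv:math/0608760.

\bibitem{gp1} M.~Grandis and R.~Par\'e. Limits in double categories. {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 40:162--220, 1999.

\bibitem{gp2} M.~Grandis and R.~Par\'e. Adjoints for double categories. {\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 45:193--240, 2004.

\bibitem{hukriz} P.~Hu and I.~Kriz. Conformal field theory and elliptic cohomology. {\em Adv. Math.}, 189:325--412, 2004.

\bibitem{kelly64} G.M.~Kelly. On MacLane's conditions for coherence of natural associativities, commutativities, etc. {\em J. Algebra}, 1:397--402, 1964.

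\bibitem{kelly80} G.M.~Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. {\em Bull. Austral. Math. Soc.}, 22:1--83, 1980.

\bibitem{icons} S.~Lack. Icons. {\em Appl. Categ. Structures}, 18:289--307, 2010. arXiv:0711.4657.

\bibitem{loubatonruit} F.~Loubaton and J.~Ruit. On the squares functor and the Gaitsgory--Rozenblyum conjectures. arXiv:2507.07807, 2025.

\bibitem{maclanepare} S.~Mac~Lane and R.~Par\'e. Coherence for bicategories and indexed categories. {\em J. Pure Appl. Algebra}, 37:59--80, 1985.

\bibitem{ms} I.~Moerdijk and J.-A.~Svensson. Algebraic classification of equivariant homotopy 2-types, I. {\em J. Pure Appl. Algebra}, 89:187--216, 1993.

\bibitem{power} A.J.~Power. A general coherence result. {\em J. Pure Appl. Algebra}, 57:165--173, 1989.

\bibitem{framed} M.~Shulman. Framed bicategories and monoidal fibrations. {\em Theory Appl. Categ.}, 20:650--738, 2008.

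\bibitem{shulman} M.~Shulman. Constructing symmetric monoidal bicategories. arXiv:1004.0993, 2010.

\bibitem{verity} D.~Verity. {\em Enriched Categories, Internal Categories and Change of Base}. PhD thesis, University of Cambridge, 1992.

\end{thebibliography}
\end{document}
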